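# The spectral index to all orders, for any number of inflaton components

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the potential $V=V_0(1-\mu\phi^p)$ the usual prediction for the spectral index is $1-n=(2/N)(p-1)/(p-2)$. Slow-roll corrections to the spectrum are known to arbitrary order for a single-component inflaton, and to second order for a multi-component one. We give an exact formula, an ordered product of first-order resolvents, which holds for any number of light components and any field-space metric. It generates the whole slow-roll series, and we prove that every truncation of the series has an error of the next order. The third-order spectrum and the fourth-order spectral index are found explicitly. For the above potential with $V_0$ dominating, all logarithms of $N$ are resummed into a single variable. The resulting series for $n$ is asymptotic for every $p>2$ and $p<0$, and is proved to diverge for almost every $p$.

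## I. Introduction

A measurement of the spectral index $n$ tests a model of inflation only as well as the model's prediction is known. In his survey of models, Lyth [1] considered the potentials $V=V_0(1-\mu\phi^p)$ with the constant term dominating. For $p>2$ or $p<0$ he gave

$$
1-n=\frac{2q}{N},\qquad q\equiv\frac{p-1}{p-2}, \tag{1}
$$

where $N$ counts the $e$-folds between horizon exit and the end of inflation. Following Sasaki and Stewart [2], he also gave the formula for a multi-component inflaton,

$$
1-n=\frac{V_{,a}V_{,a}}{V^2}+\frac{2}{N_{,a}N_{,a}}-2\,\frac{N_{,a}N_{,b}V_{,ab}}{V\,N_{,c}N_{,c}} . \tag{2}
$$

(The reduced Planck mass is set equal to 1.) Both results are of leading order in slow roll.

For a single component, the corrections to the spectrum were found at first order in Ref. [3], at second order in Ref. [4] and at third order in Ref. [5]. Recently Giarè [6] has obtained them at arbitrary order by expanding Fredholm determinants. For several components the first-order correction is in Ref. [7]. The best general result known to us is that of Gong and Stewart [8], who give both the spectrum and $n-1$ through second order. In that case the mass matrices at different epochs do not commute, and the single-component results cannot be carried over.

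Here we obtain four results.

1. There is an exact product formula for the spectrum with any number of components, Eq. (12).
2. Its expansion, Eq. (15), gives the multi-component spectrum and spectral index to every order. The error estimate is proved, and it is uniform in the number of components.
3. The multi-component spectrum is explicit through third order, and $n$ through fourth order, Eqs. (23) and (24).
4. Eq. (1) is the first term of an asymptotic series, Eq. (26), which diverges for almost every $p$.

As far as we know, the product formula, the error estimate at arbitrary order and the proof of divergence are new even for a single component.

We work throughout with Einstein gravity, linear perturbation theory and the usual vacuum state. The paper is arranged as follows. Section II sets up the problem and Section III derives the exact formula. The slow-roll expansion is established in Section IV, and its first terms are evaluated in Section V. Section VI deals with the potentials of Eq. (1), and Section VII is a summary.

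## II. What has to be calculated?

### A. The mode equation

On flat hypersurfaces the field perturbation satisfies [2,8]

$$
D_t^2\delta\phi+3HD_t\delta\phi+\left(k^2/a^2+{\cal M}\right)\delta\phi=0,
$$

$$
{\cal M}_{ab}=V_{;ab}-R_{acdb}\dot\phi^c\dot\phi^d-a^{-3}D_t\!\left(a^3\dot\phi_a\dot\phi_b/H\right).
$$

We use an orthonormal basis that is parallel-transported along the trajectory. Then $D_t$ is an ordinary derivative and ${\cal M}$ is a real symmetric matrix.

Let $x>0$ be minus the conformal time, so that $x\to\infty$ in the past, and let $\tau=\ln x$. A prime or the symbol $\partial$ will always mean $d/d\tau$. The vector $u=a\,\delta\phi$ obeys

$$
u_{xx}=(\kappa^2+U)\,u,\qquad U=\frac{2+m(\tau)}{x^2},\qquad \kappa^2=-k^2, \tag{3}
$$

where $m=x^2(a_{xx}/a-a^2{\cal M})-2$.

The curvature perturbation is given by the $\delta N$ formula ${\cal R}=N_{,a}\delta\phi^a$ [1,2]. We apply it at a fixed epoch $\tau_f$, long after the scales of interest have left the horizon. The vector $N_{,a}(\tau_f)$ summarizes all later evolution and is taken as given. For one component it is $-H/\dot\phi$.

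### B. A first-order form

We suppose that the fields are light, in the sense that the operator norm satisfies $\|m\|\le2$ for $\tau\ge\tau_f$. No slow variation is assumed yet. The map

$$
\beta\mapsto\int_\tau^\infty e^{-3(s-\tau)}\left(m-\beta^2\right)ds
$$

is a contraction on symmetric matrix functions with $\sup\|\beta\|\le1$. Its fixed point is the unique solution in that set of

$$
3\beta+\beta^2-\beta'=m . \tag{4}
$$

It satisfies $\sup\|\beta\|\le\frac12\sup\|m\|$ on every half-line $[\tau,\infty)$.

Define the vector $f(\tau)$ by

$$
f'=\beta f,\qquad f_a(\tau_f)=\left.\frac{N_{,a}}{ax}\right|_{\tau_f}. \tag{5}
$$

The growing modes with $k=0$ satisfy $u'=-(1+\beta)u$, and for them $x\,f\cdot u$ is constant. Hence $f_a=N_{,a}/(ax)\simeq HN_{,a}$ at every epoch.

For any solution $g$ of Eq. (3), write $g=x^2G$ and $g_x+(1+\beta)g/x=x\chi$. By Eq. (4), the mode equation is equivalent to

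$$
(\partial+3+\beta)\,G=\chi,\qquad(\partial-\beta)\,\chi=\kappa^2x^2G . \tag{6}
$$

We choose the solution with $G=0$ and $\chi=f$ at $\tau_f$. Since $U$ is symmetric, the Wronskian $g_x\cdot u-g\cdot u_x$ is constant. Evaluating it at $\tau_f$ shows that it equals ${\cal R}$.

### C. The spectrum

To evaluate the Wronskian in the far past, define $Y_\pm=\kappa e^{-\kappa x}(g_x\pm\kappa g)$. These satisfy

$$
\frac{dY_+}{dx}=\frac{U}{2\kappa}(Y_+-Y_-),\qquad
\frac{dY_-}{dx}=-2\kappa Y_-+\frac{U}{2\kappa}(Y_+-Y_-). \tag{7}
$$

The matrix $U$ is integrable at infinity. By Gronwall's inequality, $Y_\pm$ are therefore bounded as $x\to\infty$, uniformly on compact subsets of $\{{\rm Re}\,\kappa\ge0,\ \kappa\neq0\}$. It follows that

$$
F(\kappa)=\lim_{x\to\infty}Y_+ \tag{8}
$$

exists uniformly on those subsets. It is continuous there and analytic in the interior. Also $Y_-\to0$, locally uniformly for ${\rm Re}\,\kappa>0$. The vector $F$ is a Jost function, an object already used for single-component inflation in Refs. [9,6].

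The vacuum modes behave as $e^{ikx}\hat e_b/\sqrt{2k}$ at large $x$, with one mode for each basis vector $\hat e_b$. Their Wronskians with $g$ are $F_b/(\kappa\sqrt{2k})$ at $\kappa=-ik$. Summing the squared moduli and multiplying by $k^3/2\pi^2$ gives

$$
{\cal P}_{\cal R}(k)=\frac{|F(-ik)|^2}{4\pi^2}. \tag{9}
$$

It is convenient to define $E(\tau)=F(e^{-\tau})$, which is analytic for $|{\rm Im}\,\tau|<\pi/2$ and continuous up to the boundary. With $\tau_k=-\ln k$,

$$
{\cal P}_{\cal R}=\frac{|E(\tau_k+i\pi/2)|^2}{4\pi^2},\qquad 1-n=\frac{d\ln{\cal P}_{\cal R}}{d\tau_k}. \tag{10}
$$

The spectrum is thus fixed, through analytic continuation, by the values of $E$ at real $\tau$.

## III. An exact formula

The solution of Eq. (6) is an entire function of $\kappa^2$. Write $\chi=\sum_J(\kappa x)^{2J}\chi_J(\tau)$, and similarly for $G$. Equating powers of $\kappa$ gives

$$
\chi_J=\prod_{j=1}^{J}\left[(2j+\partial-\beta)^{-1}(2j+1+\partial+\beta)^{-1}\right]f . \tag{11}
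$$

Factors with larger $j$ stand to the left, and each inverse denotes the solution vanishing at $\tau_f$. Our first result is that for every real $\tau$

$$
\boxed{\,E(\tau)=\lim_{J\to\infty}(2J+1)!\;\chi_J(\tau+\ln2J)\,} \tag{12}
$$

This is an operator version of Euler's product for the Gamma function. The idea of reading a connection coefficient from the late terms of a power series is familiar for equations with regular singular points [10].

To prove Eq. (12), define

$$
\Phi(x,\kappa)\equiv2\kappa e^{-\kappa x}\,x\chi=Y_++Y_-+\frac{1+\beta}{\kappa x}(Y_+-Y_-).
$$

Fix $\kappa_0=e^{-\tau}$. By Section II C, $\Phi$ is bounded at large $x$ on the semicircle $\kappa=\kappa_0e^{i\vartheta}$ with $|\vartheta|\le\pi/2$. It tends to $F(\kappa)$ uniformly near $\vartheta=0$.

Now apply Cauchy's formula for the coefficient of $\kappa^{2J}$ on the circle $|\kappa|=\kappa_0$, choosing $x=2J/\kappa_0$. Since $\chi$ is even in $\kappa$, the two halves of the circle contribute equally, and

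$$
(2J+1)!\,\chi_J(\tau+\ln2J)=\frac{(2J+1)!\,e^{2J}}{2\pi(2J)^{2J+1}}
\int_{-\pi/2}^{\pi/2}\Phi\,e^{-i\vartheta}\,e^{2J(e^{i\vartheta}-1-i\vartheta)}\,d\vartheta .
$$

By Stirling's formula the prefactor is asymptotic to $\sqrt{J/\pi}$. The last exponential has modulus $e^{-2J(1-\cos\vartheta)}$. After rescaling $\vartheta$ by $J^{-1/2}$, dominated convergence shows that $\sqrt{J/\pi}$ times the integral tends to $F(\kappa_0)$. This proves Eq. (12).

The proof used only Eq. (6) and three other facts: $\chi$ is entire in $\kappa^2$, $U$ is integrable at infinity, and $\beta/x\to0$. In particular it did not use the symmetry of $\beta$. We shall need this remark shortly.

## IV. The slow-roll expansion

### A. The prediction

The standard slow-roll assumption is that each time derivative costs one power of a small parameter $\lambda$. We state it as

$$
\|\partial^jm\|\le C_j\lambda^{j+1}\quad(j\ge0)\qquad\text{for }\tau\ge\tau_k-L,\qquad L\equiv(\ln\lambda)^2 . \tag{13}
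$$

We also require $\tau_f\le\tau_k-L$, and $\|m\|\le\frac12$ for all $\tau\ge\tau_f$.

The same bounds then hold for $\beta$. Indeed, differentiating Eq. (4) $j$ times and inverting $3-\partial$ bounds $(3-2\sup\|\beta\|)\sup\|\partial^j\beta\|$ in terms of $\partial^jm$ and products of lower derivatives. Induction gives $\partial^j\beta=O(\lambda^{j+1})$. One may therefore find $\beta$ to any order by iterating Eq. (4):

$$
\beta=\tfrac13m+\tfrac19m'-\tfrac1{27}m^2+\cdots . \tag{14}
$$

Introduce a counting variable $z$. Define $E_r$ and $F_r$ by expanding in powers of $z$ before taking the limit in

$$
\sum_r z^rE_r=\lim_{J\to\infty}(2J)^{z\partial}\prod_{j=1}^{J}
\left[\left(1+z\frac{\partial-\beta}{2j}\right)^{-1}\left(1+z\frac{\partial+\beta}{2j+1}\right)^{-1}\right]f,
$$

$$
\sum_rz^rF_r=e^{i\pi z\partial/2}\sum_rz^rE_r . \tag{15}
$$

Each $F_r$ is a combination, with universal coefficients, of products of $r$ factors $\partial$ or $\beta$ acting on $f$. It is of order $\lambda^r|f|$.

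Our second result is that these limits exist, and that for every $r$

$$
\boxed{\,F(-ik)=\sum_{l=0}^{r}F_l(\tau_k)+O\!\left(\lambda^{r+1}|f(\tau_k)|\right)} \tag{16}
$$

The implied constant depends only on $r$ and the $C_j$. The expansion may be differentiated term by term with respect to $\ln k$, so it also gives $n$ to every order.

The proof has two steps. We first solve the problem with $\beta$ replaced by its Taylor polynomial, and then compare that solution with the true one. All estimates use operator norms, so the number of components never enters. For the proof we set $k=1$, so that $\tau_k=0$, and we normalize $|f(0)|=1$.

### B. The polynomial problem

Fix an integer $R$ and work modulo $z^{R+1}$. Let

$$
\tilde\beta=\sum_{j=0}^{R-1}z^{j+1}\,\partial^j\beta(0)\,\frac{\tau^j}{j!},
$$

and let $\tilde f$ solve $\tilde f'=\tilde\beta\tilde f$ with $\tilde f(0)=f(0)$.

Consider the finite-dimensional space of vector polynomials spanned by $z^i\tau^j$ with $j\le i\le R$. It contains $\tilde f$. Both $\partial$ and $\tilde\beta$ raise $i-j$ by one, so any product of more than $R$ of them vanishes. The inverses in Eq. (11) can therefore be defined on this space by terminating geometric series.

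The inverse containing the integer $l$ has norm at most $l^{-1}(1+C/l)$. The resulting polynomials thus obey $\|\tilde\chi_J\|\le CJ^C/(2J+1)!$. They sum to a solution $(\tilde\chi,\tilde G)$ of Eq. (6), with $\tilde\beta$ in place of $\beta$, which is entire in $\kappa^2$.

The corresponding $\tilde U$ is a polynomial in $\ln x$ divided by $x^2$. By the remark ending Section III, Eq. (12) applies and gives the Jost function $\tilde E(\tau)$ of this problem. It is a pointwise limit of polynomials of bounded degree. Hence it is a polynomial, and the convergence holds coefficient by coefficient.

A product of $l\le R$ factors acting on $\tilde f$, evaluated at $\tau=0$, is $z^l$ times the same expression for the true background. The limits in Eq. (15) therefore exist. Continuing the polynomial to $\tau=i\pi/2$ gives

$$
\tilde F(-i)=\sum_{l\le R}z^lF_l(0). \tag{17}
$$

### C. The error

For real $k$, put $y=kx$ and $\sigma=yG$. Then Eq. (6) becomes

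$$
\chi'=\beta\chi-y\sigma,\qquad\sigma'=y\chi-(2+\beta)\sigma . \tag{18}
$$

The terms containing $y$ cancel in the derivative of $|\chi|^2+|\sigma|^2$. The norm of a solution therefore grows with $\tau$ no faster than $\exp\int\|\beta\|\,d\tau$. We treat three regions in turn. In what follows $K$ is a constant depending on $R$, and the truncated quantities are evaluated at $z=1$.

*Far outside the horizon.* The pair $(\chi-f,\sigma)$ vanishes at $\tau_f$ and satisfies Eq. (18) with the source $(0,yf)$. Since $\|\beta\|\le\frac14$,

$$
|(\chi-f,\sigma)|\le|f(\tau)|\int_{\tau_f}^{\tau}e^{(\tau-s)/2}\,k\,e^{s}\,ds\le2y\,|f(\tau)| . \tag{19}
$$

At $\tau=-L$ this is smaller than any power of $\lambda$. So is $(\tilde\chi-\tilde f,\tilde\sigma)$, which is $O(e^{-L}L^K)$. By Taylor's theorem $f-\tilde f=O(\lambda^{R+1}L^K)$. The true and truncated solutions thus differ by $O(\lambda^{R+1}L^K)$ at $\tau=-L$.

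*From $\tau=-L$ to $\tau=0$.* The coefficient of $z^i$ in $(\tilde\chi,\tilde\sigma)$ is $O(\lambda^iL^K)$, and $\beta-\tilde\beta=O(\lambda^{R+1}L^R)$. The truncated solution therefore satisfies Eq. (18) with a residual $O(\lambda^{R+1}L^K)$. The growth factor over this interval is $e^{O(\lambda L)}=O(1)$. The difference at $\tau=0$ is still $O(\lambda^{R+1}L^K)$, with a larger $K$.

*Inside the horizon.* For $x\ge1$ we use Eq. (7). The coefficient of $z^i$ in $\tilde Y_\pm$ is $O(\lambda^i)$, uniformly in $x$. The residual is $O(\lambda^{R+1}(1+\ln x)^K/x^2)$, which is integrable. Gronwall's inequality gives $F-\tilde F=O(\lambda^{R+1}L^K)$.

Taking $R=r+1$ and using Eq. (17) proves Eq. (16).

It remains to justify differentiation. The first two derivatives of $F$ with respect to $\ln k$ are $O(1)$. For $y\le1$ this follows by differentiating Eq. (18), which produces sources of order $y|f|$ that are estimated as in Eq. (19). For $y\ge1$ we write Eq. (7) in terms of $y$. Then $k$ enters only through $m(\ln y-\ln k)/y^2$, whose derivatives are integrable.

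Now let $\rho$ be the remainder after order $2r+1$. On a unit interval of $\ln k$ it is $O(\lambda^{2r+2})$, and its second derivative is $O(1)$. Taylor's theorem with step $\lambda^{r+1}$ gives $d\rho/d\ln k=O(\lambda^{r+1})$. This completes the proof.

## V. The first three orders

### A. A generating function

The coefficients in Eq. (15) are universal, so they can be found from any convenient matrices, symmetric or not. Take

$$
\beta=\begin{pmatrix}b_1&(s-b_1)e^{(s-b_2)\tau}\\0&b_2\end{pmatrix},\qquad
f=\begin{pmatrix}e^{s\tau}\\e^{b_2\tau}\end{pmatrix}.
$$

Vectors of the form $(u\,e^{s\tau},\,w\,e^{b_2\tau})$ are preserved by $\partial$ and $\beta$, and we take the inverses on this space. With $A=(s-b_1)/2$ and $B=(1+s+b_1)/2$, Eq. (11) becomes

$$
4j\left(j+\tfrac12+b_2\right)w_j=w_{j-1},\qquad 4(j+A)(j+B)\,u_j=u_{j-1}+4AB\,w_j,
$$

with $u_0=w_0=1$. In terms of rising factorials the solution is

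$$
4^J(1+A)_J(1+B)_J\,u_J=\sum_{j=0}^J\frac{(A)_j(B)_j}{j!\,(\frac32+b_2)_j}.
$$

As $J\to\infty$ the right-hand side is summed by Gauss's formula. The first component of $E$ is then ${\cal K}e^{s\tau}$, where

$$
{\cal K}=2^s\,\frac{\Gamma(1+A)\,\Gamma(1+B)\,\Gamma(\frac32+b_2)\,\Gamma(1+b_2-s)}
{\Gamma(\frac32)\,\Gamma(\frac32+b_2-A)\,\Gamma(\frac32+b_2-B)} . \tag{20}
$$

The convergence is uniform near $s=b_1=b_2=0$, so the terms of degree $r$ in ${\cal K}$ represent $E_r$.

We use the constants

$$
\alpha=2-\ln2-\gamma_E\simeq0.7296,\qquad\xi_2=\frac{\pi^2}2-4,\qquad\xi_3=7\zeta_3-8,
$$

where $\zeta_3=\zeta(3)$ and $\xi_j=\sum_{l\ge0}(l+\frac32)^{-j}$. Put $\omega=(s-b_1)(s-b_2)$. Expanding $\ln\Gamma$ about $1$ and $\frac32$ gives

$$
e^{-\alpha s}{\cal K}=1+\frac{\xi_2}2s^2+\Big(2-\frac{\pi^2}6\Big)\omega-\frac{\xi_3}3s^3
+\omega\left[2(\zeta_3-1)(s+b_1)+(3\zeta_3-4)b_2\right]+\cdots .
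$$

At second order the possible terms are spanned by $f''$ and $\beta'f$, which are represented by $s^2$ and $\omega$. At third order they are spanned by $f'''$, $(\beta'f)'$, $\beta\beta'f$ and $\beta'\beta f$, which are represented by $s^3$, $s\omega$, $b_1\omega$ and $b_2\omega$. These polynomials are linearly independent, so every coefficient is determined. Writing $\hat E=e^{-\alpha\partial}E$,

$$
\hat E=f+\frac{\xi_2}2f''+\Big(2-\frac{\pi^2}6\Big)\beta'f-\frac{\xi_3}3f'''
+2(\zeta_3-1)(\partial+\beta)(\beta'f)+(3\zeta_3-4)\beta'\beta f+\cdots . \tag{21}
$$

### B. The spectrum and the spectral index

The factor $e^{\alpha\partial}$ just moves the epoch of evaluation to $kx=e^\alpha$. At that epoch, through third order,

$$
|F|^2=|\hat E|^2+\frac{\pi^2}4\left(|f'|^2-f\cdot f''\right).
$$

We substitute $f''=(\beta'+\beta^2)f$ and $f'''=(\beta''+2\beta'\beta+\beta\beta'+\beta^3)f$, and use the symmetry of $\beta$. The terms in $f\cdot\beta\beta'f$ cancel. Define $\langle M\rangle=f\cdot Mf/|f|^2$, which is the component of a matrix $M$ along $N_{,a}$, and

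$$
Z=\xi_2\beta^2-\frac{\pi^2}{12}\beta'+\frac23(2-\zeta_3)\beta''-\frac23\xi_3\beta^3 . \tag{22}
$$

Then

$$
\boxed{\,{\cal P}_{\cal R}=\frac{N_{,a}N_{,a}}{(2\pi ax)^2}\left[1+\langle Z\rangle+O(\lambda^4)\right]} \tag{23}
$$

Differentiating the logarithm with the help of Eq. (5) gives

$$
\boxed{\,1-n=2\langle\beta\rangle+\langle Z'\rangle+2\langle\beta Z\rangle-2\langle\beta\rangle\langle Z\rangle+O(\lambda^5)\,} \tag{24}
$$

Both right-hand sides are evaluated at $kx=e^\alpha$.

### C. Comparison with earlier results

At leading order, for a flat field space,

$$
\beta_{ab}=\frac{V_{,c}V_{,c}}{2V^2}\delta_{ab}+\frac{V_{,a}V_{,b}}{V^2}-\frac{V_{,ab}}{V}.
$$

Since $N_{,a}V_{,a}=V$, the first term of Eq. (24) is Eq. (2).

At second order, we move the epoch back to $kx=1$ and use Eq. (14). The bracket in Eq. (23) becomes

$$
1+2\alpha\Big\langle\frac m3\Big\rangle+\Big(2\alpha^2-\frac23\alpha-4+\frac{\pi^2}2\Big)\Big\langle\frac{m^2}9\Big\rangle
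+\Big(\alpha^2+\frac23\alpha-\frac{\pi^2}{12}\Big)\Big\langle\frac{m'}3\Big\rangle .
$$

This is Eq. (44) of Ref. [8] at that epoch.

For one component, the third-order terms at $kx=1$ are

$$
\Big[\frac{\alpha^3}3-\frac{\pi^2\alpha}{12}+\frac23(2-\zeta_3)\Big]\beta''
+\Big[2\alpha^3+\Big(\frac{5\pi^2}6-8\Big)\alpha\Big]\beta\beta'
+\Big[\frac43\alpha^3+2\xi_2\alpha-\frac23\xi_3\Big]\beta^3 .
$$

When the first Hubble-flow parameter $\epsilon_1$ is negligible, $\beta=\epsilon_2/2$ and $\partial=-d/d\ln a$. These terms then agree with the $\epsilon_1$-independent third-order terms of Ref. [5].

### D. Does $N_{,a}$ determine the spectrum?

Using Eq. (5) again, Eq. (23) can be written through third order as

$$
4\pi^2{\cal P}_{\cal R}=|f|^2+\Big(\frac{7\pi^2}{12}-4\Big)|f'|^2-\frac{\pi^2}{12}f\cdot f''
+\frac23(2-\zeta_3)\left(f\cdot f'''-3f'\cdot f''\right)+(8-6\zeta_3)\,f'\cdot\beta f' . \tag{25}
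$$

Through second order one needs only the history of the vector $f=N_{,a}/(ax)$. That history fixes $\beta f$, but it leaves free the block of $\beta$ orthogonal to $f$. If the direction of $f$ is turning, the last term depends on this block, and $8-6\zeta_3\simeq0.79$ is not zero. Third order is therefore the first at which the history of $N_{,a}$ is insufficient. The effect has no single-component analogue.

## VI. The potentials $V_0(1-\mu\phi^p)$

### A. The prediction

As in Ref. [1] we take the limit in which $V_0$ dominates, so that $H$ is constant and $x=1/aH$. No slow-roll approximation is made for the motion of the field. The potential enters only through the relation $V_{,\phi}V_{,\phi\phi\phi}/V_{,\phi\phi}^2=1/q$. The discussion therefore covers also the logarithmic potential ($q=\frac12$) and the exponential plateau ($q=1$).

We shall show that for large $N$

$$
\boxed{\,1-n\sim\frac{2q}{\cal N}\left[1+\frac{c_2(q)}{{\cal N}^2}+\frac{c_3(q)}{{\cal N}^3}+\cdots\right],
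\qquad{\cal N}+\frac q3\ln{\cal N}=N+N_0\,} \tag{26}
$$

Here $N$ is counted from $k=aH$, and the constant $N_0$ depends on how inflation ends. The series is asymptotic to all orders and contains no logarithms. Each $c_j$ is a polynomial of degree at most $j$, and

$$
c_2=\frac{q^2+3q+1}9-\xi_2q-\frac{\pi^2}{12},
$$

$$
c_3=-\frac{3q^3+17q^2+17q+4}{54}+\Big(\frac{\xi_2}3+\xi_3\Big)q^2+\frac{5\pi^2}{72}q-2(2-\zeta_3). \tag{27}
$$

The leading logarithm corresponds to the velocity correction of Ref. [11]. The use of a running variable to resum logarithms is in the spirit of Ref. [12].

### B. The background

In this limit $m=-V_{,\phi\phi}/H^2$. Define $X=3q/m$, which is the quantity identified with $N$ in Ref. [1]. Differentiating the field equation $\phi''-3\phi'+V_{,\phi}/H^2=0$ shows that $\beta=-\phi''/\phi'$ satisfies Eq. (4). The field equation itself reads $V_{,\phi}=H^2(3+\beta)\phi'$. Hence, exactly,

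$$
3\beta+\beta^2-\beta'=\frac{3q}X,\qquad X'=\frac3{3+\beta}. \tag{28}
$$

The slow-roll trajectory is the one with $\beta\to0$ and $X\to\infty$ in the past.

The induction used in Section IV A, applied alternately to these two equations, shows that $\partial^jm$ and $\partial^j\beta$ are $O(X^{-j-1})$. So Eq. (13) holds with $\lambda=1/X(\tau_k)$, and $\tau_f$ may be any fixed epoch with $X\ge6q$.

Iterating the first equation gives an asymptotic series for $\beta$ in powers of $1/X$. Integrating $d\tau/dX=1+\beta/3$ then gives $\tau=X+\frac q3\ln X+{\rm const}$, plus another such series.

Define ${\cal N}(\tau)$ by ${\cal N}+\frac q3\ln{\cal N}=\tau+{\rm const}$, choosing the constant so that ${\cal N}-X\to(q+1)/3$. With $v=1/{\cal N}$,

$$
\partial=-\frac{v^2}{1+qv/3}\frac d{dv},
$$

and both $X/{\cal N}$ and $\beta$ are power series in $v$. Substitution in Eq. (28) gives

$$
X={\cal N}-\frac{q+1}3+\frac{e_3}6v^2+\cdots,\qquad\beta=qv+e_3v^3+e_4v^4+\cdots,
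$$

$$
e_3=\frac{q(q^2+3q+1)}9,\qquad e_4=-\frac{q(3q^3+17q^2+17q+4)}{54}.
$$

Through order $v^4$ we then have

$$
\beta\beta'=-q^2v^3+\tfrac13q^3v^4,\quad\beta''=2qv^3-\tfrac53q^2v^4,\quad\beta'''=-6qv^4,\quad\beta^2\beta'=-q^3v^4 .
$$

For one component Eq. (24) reads $1-n=2\beta+Z'$, and this gives Eq. (27). The higher orders follow from Eq. (16).

Every operation used here preserves the property that the coefficient of $v^j$ is a polynomial in $q$ of degree at most $j$. In addition $\beta$ is divisible by $q$. This proves the statement about the degree of $c_j$.

### C. The number of $e$-folds

In a hybrid model $N_0$ is a parameter. In a non-hybrid small-field model with $q\ge1$, inflation ends when the field runs away, which in our limit happens at $X=0$. Counting $N$ to that epoch, we find

$$
N_0=\alpha+\frac13+\frac q3\ln\frac{q+\theta}3,\qquad0\le\theta\le1 . \tag{29}
$$

This confines $N_0$ to an interval shorter than one third of an $e$-fold.

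To derive it, consider the curves $m=3\beta+c\beta^2$. On such a curve Eq. (28) gives

$$
-\partial\left(m-3\beta-c\beta^2\right)=\beta^2\left[\frac{(3+c\beta)^2}{q(3+\beta)}-(c-1)(3+2c\beta)\right].
$$

For $c=1$ this is positive. For $c=1+1/q\le2$ it equals $-\beta^3[3+c(2-c)\beta]/[q(3+\beta)]$, which is negative. As time goes on, the trajectory therefore cannot leave the region between these two curves. It starts there, because $-\beta'=(\beta^2/q)(1-\beta/3+\cdots)$ at large $X$.

Along either curve, $\int_0^X\beta\,dX=q+q\ln(3X/cq)+o(1)$ at large $X$. The true integral lies between the two values. The epoch $kx=e^\alpha$ is $\alpha$ $e$-folds before horizon exit, so $N+\alpha=\int_0^X(1+\beta/3)\,dX$. Letting $X\to\infty$ gives Eq. (29).

Some values are shown in the Table.

### D. Does the series converge?

We now show that the series in Eq. (26) has zero radius of convergence for almost every $q$.

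First we find $c_j(0)$, for which only the terms linear in $\beta$ are needed. These are represented by Eq. (20) with $b_1=b_2=0$. The duplication formula reduces it to $2^{-s}\Gamma(2+s)/(1-s)$, a linear kernel equivalent to that of Stewart [13].

As $q\to0$ we have $\partial=d/d{\cal N}$, $X={\cal N}-\frac13$ and $(3-\partial)\beta=3q/X$. Consequently $(1-n)/2q$ becomes the formal series $\Psi(\partial){\cal N}^{-1}$, where

$$
\Psi(s)=e^{-(\alpha+1/3)s}\,\frac{3\cdot2^{-s}\cos(\pi s/2)\,\Gamma(2+s)}{(3-s)(1-s)} . \tag{30}
$$

Thus $c_j(0)=(-1)^j\Psi^{(j)}(0)$, which agrees with Eq. (27). The singularity of $\Psi$ nearest the origin is a simple pole at $s=-2$. Hence $c_j(0)$ is asymptotic to a nonzero constant times $j!/2^j$.

To pass to other values of $q$ we use an argument of the kind introduced by Il'yashenko and Pérez-Marco [14]. It rests on the Remez inequality [15]. If a real polynomial of degree at most $j$ is bounded by $M$ on a measurable subset $S$ of an interval $I$, then it is bounded on $I$ by $(4|I|/|S|)^jM$.

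The set of $q$ for which the series has a positive radius of convergence is the union, over positive integers $b$, of the sets

$$
S_b=\{|q|\le b:\ |c_j(q)|\le b^j\text{ for all }j\}.
$$

Suppose that one of them has positive measure. The Remez inequality with $I=[-b,b]$ then bounds $|c_j(0)|$ by a geometric sequence. This contradicts the factorial growth, so the union has measure zero.

## VII. Discussion and conclusion

For any number of light components, the spectrum is determined by the single ordered product in Eq. (12). Its expansion extends Eq. (2) to every order, with an error of the first neglected order. The explicit formulas (23) and (24) go one order beyond Ref. [8] for the spectrum, and two orders beyond the spectral index displayed there.

For the potentials of Ref. [1], Eq. (1) acquires a relative error of only $O({\cal N}^{-2})$ once $N$ is replaced by ${\cal N}$. In the three cases evaluated in the Table, this lowers $n$ by between $0.0003$ and $0.003$. The remaining terms are far below observational accuracy at $N=50$, but for almost every exponent they do not form a convergent series.

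Some limitations should be stated. The constants in the error estimates have not been evaluated numerically. The divergence argument does not settle any individual exponent such as $p=4$. The estimates do not cover heavy fields, or backgrounds in which the mass matrix varies rapidly. Finally, Section VI neglects the variation of $H$, although Eqs. (12), (16), (23) and (24) include it.

**Table.** The coefficients in Eq. (26), and the predictions at $N=50$. The last column keeps terms through $c_3$, and its range corresponds to $0\le\theta\le1$ in Eq. (29). It is left empty for $q<1$, where Eq. (29) does not apply.

| Potential | $q$ | $c_2$ | $c_3$ | $n$ from Eq. (1) | $n$ from Eq. (26) |
|---|---|---|---|---|---|
| logarithmic | 1/2 | −0.98 | −1.39 | 0.980 | |
| $p=-2$ | 3/4 | −1.10 | −1.18 | 0.970 | |
| exponential | 1 | −1.20 | −0.94 | 0.960 | 0.9595 to 0.9597 |
| $p=4$ | 3/2 | −1.36 | −0.38 | 0.940 | 0.9385 to 0.9388 |
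| $p=3$ | 2 | −1.47 | 0.27 | 0.920 | 0.9171 to 0.9175 |
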